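\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumitem}
\setenumerate[1]{label={\textup{(\arabic*)}}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ip[1]{\langle #1\rangle}
\newcommand\norm[1]{\lVert #1\rVert}
\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\cN}{\mathcal{N}}
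\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cf}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\m}{\mathrm{m}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\VN}{VN}

\title[Uniformly ergodic states on quantum groups]{States on locally compact quantum groups as uniformly ergodic multipliers: the optimal spread-out condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{uniformly mean ergodic operator, Fourier algebra, positive definite function, locally compact quantum group, idempotent state, Doeblin condition}

\begin{document}

\begin{abstract}
Let $\G$ be a locally compact quantum group and let $\mu$ be a state of its universal $C^*$-algebra. Convolution by $\mu$ is an operator $L_\mu$ on $L^1(\G)$. When $L^1(\G)$ is a Fourier algebra, Galindo, Jord\'a and Rodr\'iguez-Arenas characterized the uniform mean ergodicity of $L_\mu$ by a spectral condition and by a spread-out condition. We extend both characterizations to every locally compact quantum group, and we raise the constant in the second one to its optimal value. If the means of $L_\mu$ converge strongly to $P$, then they converge in norm if and only if $1$ is isolated in the spectrum of $L_\mu$, and if and only if $\norm{L_\mu^k-P}<2$ for some $k$. In that case $\mu$ has a finite period $d$ and $\norm{L_\mu^n-P}$ decreases to $2-2/d$. The constant $2$ and the value of this limit are new already for Fourier algebras of nonamenable groups.
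\end{abstract}

\maketitle

\section{Introduction}

A probability measure on a locally compact group $G$ acts by convolution on $L^1(G)$. A continuous positive definite function $\phi$ with $\phi(e)=1$ acts by multiplication on the Fourier algebra $A(G)$. These are the commutative and the cocommutative cases of one construction: a state $\mu$ on a locally compact quantum group $\G$ acts by convolution on $L^1(\G)$. We denote this operator by $L_\mu$, or by $M_\phi$ in the case of $A(G)$. It is \emph{mean ergodic} if its Ces\`aro means converge strongly, and \emph{uniformly mean ergodic} if they converge in the operator norm.

Galindo, Jord\'a and Rodr\'iguez-Arenas studied uniform mean ergodicity for measures in \cite{GJR1} and for positive definite functions in \cite{GJR2}. Let $H_\phi$ and $E_\phi$ be the subgroups on which $\phi=1$ and $|\phi|=1$, respectively. The operator $M_\phi$ is mean ergodic exactly when $H_\phi$ is open. In that case, by \cite[Theorems 3.3 and 3.11]{GJR2}, uniform mean ergodicity is equivalent to $1$ being isolated in the spectrum of $M_\phi$. It is also equivalent to the \emph{spread-out} condition
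\begin{equation}\label{old}
\norm{M_\phi^k-M_v}<1
\end{equation}
for some $k$ and some $v$ in $A(G/H_\phi)$, the closed span of the characteristic functions of the left cosets of $H_\phi$. Norm convergence of the powers requires in addition that $E_\phi=H_\phi$. For quantum groups, Ces\`aro limits and fixed points of convolution operators are treated in \cite{FS,NSSS}, and McCarthy \cite{McC} determined when a random walk on a finite quantum group converges to the Haar state. We know of no earlier characterization of uniform mean ergodicity for general locally compact quantum groups.

In this paper we strengthen the theorem of \cite{GJR2} in two ways. First, we prove it for every state on every locally compact quantum group, with no amenability, unimodularity or traciality assumption. The subgroup $H_\phi$ is replaced by the idempotent state $\omega$ to which the means of $\mu$ converge, which need not come from a quantum subgroup. The spectral criterion is Theorem \ref{T:spec}, the spread-out criterion is part of Theorem \ref{T:main}, and convergence of powers is Corollary \ref{C:powers}.

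Second, we find the optimal form of \eqref{old}. Its right-hand side can be replaced by $1+|v(e)|$. For positive definite $v$ this is the bound given by the triangle inequality, so any improvement on the trivial estimate forces uniform mean ergodicity. Moreover, whenever $H_\phi$ is open,
\[
\lim_n\norm{M_\phi^n-M_{\cf_{H_\phi}}}=
\begin{cases}
2-\dfrac{2}{[E_\phi:H_\phi]}&\text{if $M_\phi$ is uniformly mean ergodic,}\\[2mm]
2&\text{otherwise,}
\end{cases}
\]
and the index is finite in the first case. If $G$ is amenable and $H_\phi=\{e\}$, the Lebesgue decomposition of $B(G)$ shows that the old and the new conditions agree. That argument does not apply to the multiplier norm of a nonamenable group. We prove these statements for all locally compact quantum groups (Theorems \ref{T:main} and \ref{T:limit}).

The proofs in \cite{GJR2} use point evaluations and Gelfand theory, and we need other tools. For the spectral criterion we show that $L^2(\G)$ is spanned by finite-dimensional subspaces invariant under the Fourier transform of $\mu$. For the spread-out criterion we show that the almost fixed elements form an extension of finite index of the fixed ones. This gives a spectral gap on $L^2(\G)$, which modular theory carries back to the operator norm.

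One point remains open. For $A(G)$, isolation of $1$ in the spectrum already implies mean ergodicity. We obtain this implication for compact and for discrete quantum groups as well (Proposition \ref{P:auto}), but not in general. Mean ergodicity, the counterpart of the openness of $H_\phi$, therefore stays in the general spectral criterion.

\section{Preliminaries}

We collect here the notation and the known results to be used. Inner products are linear in the first variable. We write $\rho_{\xi,\eta}(x)=\ip{x\xi,\eta}$ and $\rho_\xi=\rho_{\xi,\xi}$, and ``ucp'' stands for unital completely positive.

\subsection{Preliminaries on mean ergodicity and operator algebras}

For an element $a$ of a Banach algebra, $\sigma(a)$ is its spectrum and $a_{[n]}=\frac1n(a+\dots+a^n)$. The unit circle is denoted by $\T$.

\begin{theorem}[Dunford \cite{Dun}]\label{T:Dun}
A contraction on a Banach space is uniformly mean ergodic if and only if $1$ is outside its spectrum or is a simple pole of its resolvent.
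\end{theorem}

\begin{theorem}[Choi and Effros {\cite[Theorem 3.1]{CE}}]\label{T:CE}
The range of an idempotent ucp map $\Phi$ on a unital $C^*$-algebra is a $C^*$-algebra for the product $x\circ y=\Phi(xy)$, with the inherited involution, norm and matrix order.
\end{theorem}

\begin{theorem}[Frank and Kirchberg {\cite[Theorem 1]{FK}}]\label{T:FK}
Let $\E$ be a conditional expectation of a $C^*$-algebra onto a $C^*$-subalgebra. Suppose that $\norm{\E x}\geq\delta\norm{x}$ for some $\delta>0$ and all $x\geq0$. Then $B\,\E-\id$ is completely positive for some $B\geq1$.
\end{theorem}

Let $(\cM,\cH,J,\cP)$ be a von Neumann algebra in standard form \cite{Haa}. The cone $\cP$ is self-dual, is fixed pointwise by $J$, and is invariant under $xJxJ$ for $x\in\cM$. Every normal positive functional on $\cM$ is $\rho_\zeta$ for a unique $\zeta\in\cP$, and $\norm{\zeta-\zeta'}^2\leq\norm{\rho_\zeta-\rho_{\zeta'}}$ for $\zeta,\zeta'\in\cP$. Here and below, norms of vector functionals are computed on $\cM$. A partial isometry of $\cM'=J\cM J$ sends any $\xi\in\cH$ to the vector of $\cP$ that represents $\rho_\xi$. Hence, for unit vectors $\xi\in\cH$ and $\zeta\in\cP$, there is a contraction $y\in\cM$ with
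\begin{equation}\label{PS}
\ip{JyJ\xi,\zeta}\geq1-\tfrac12\norm{\rho_\xi-\rho_\zeta}.
\end{equation}

\subsection{Preliminaries on quantum groups}

Our references are \cite{KV1,KV2,Kus}, and \cite{NSSS,SV} for convolution operators.

\subsubsection{The multiplicative unitary}
Let $\G$ be a locally compact quantum group, with von Neumann algebra $\cM=L^\infty(\G)$, comultiplication $\Delta$ and left Haar weight $\m$. The algebra $\cM$ is in standard form on the GNS space $\cH=L^2(\G)$ of $\m$. The GNS map is $\Lambda$ and the modular operator is $\nabla$. The dual algebra $\hM$ also acts on $\cH$, and its modular conjugation satisfies $\widehat J\cM\widehat J=\cM$.

The multiplicative unitary $W\in\cM\mathbin{\bar\otimes}\hM$ satisfies $\Delta(x)=W^*(1\otimes x)W$. The elements
\[
x_{\xi,\eta}=(\id\otimes\rho_{\xi,\eta})(W^*),\qquad \xi,\eta\in\cH,
\]
span a weak$^*$-dense subspace of $\cM$. The opposite comultiplication of $\hM$ is
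\[
\Gamma(y)=W(y\otimes1)W^*.
\]
The unitary antipode and the scaling group of $\hM$ are $\widehat R(y)=Jy^*J$ and $\widehat\tau_t(y)=\nabla^{it}y\nabla^{-it}$. Since $\widehat R$ reverses the comultiplication,
\begin{equation}\label{flip}
\Gamma(JyJ)=\mathcal J\,\Gamma(y)\,\mathcal J,\qquad\text{where }\mathcal J(\xi\otimes\eta)=J\eta\otimes J\xi .
\end{equation}
The antipode $\widehat S=\widehat R\widehat\tau_{-i/2}$ is antimultiplicative on its domain. For $y$ in that domain and normal $\rho$,
\begin{equation}\label{antipode}
\widehat S(\widehat S(y)^*)^*=y,\qquad
\widehat S\bigl((\rho\otimes\id)(W^*)\bigr)=(\rho\otimes\id)(W).
\end{equation}

\subsubsection{Convolution operators}
The dual of the universal $C^*$-algebra $C_0^u(\G)$ is a Banach algebra under convolution, and it contains $L^1(\G)=\cM_*$ as an ideal. Powers of functionals will be convolution powers. A \emph{state on $\G$} is a state of $C_0^u(\G)$.

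The unitary $W$ lifts to a unitary multiplier $\WW$ of $C_0^u(\G)\otimes C_0(\widehat\G)$ with $(\id\otimes\Gamma)(\WW)=\WW_{12}\WW_{13}$. The slices $(\id\otimes\rho)(\WW^*)$, with $\rho$ normal, are dense in $C_0^u(\G)$. For $\nu\in C_0^u(\G)^*$, $\rho\in L^1(\G)$ and $x\in\cM$ we put
\[
L_\nu\rho=\nu*\rho,\qquad
T_\nu x=(\nu\otimes\id)(\WW^*(1\otimes x)\WW),\qquad
b_\nu=(\nu\otimes\id)(\WW^*).
\]
Then $T_\nu=L_\nu^*$, and $\nu\mapsto b_\nu$ is an injective contractive antihomomorphism into $\hM$. The pentagon equation gives
\begin{equation}\label{TW}
(T_\nu\otimes\id)(W^*)=W^*(1\otimes b_\nu),\qquad\text{that is,}\qquad T_\nu x_{\xi,\eta}=x_{b_\nu\xi,\eta}.
\end{equation}
If $\nu$ is a state, then $T_\nu$ is a normal ucp map that preserves $\m$, and $\Lambda(T_\nu x)=b_\nu\Lambda(x)$ on the domain of $\Lambda$.

\subsection{Preliminaries on ergodicity of states}

From now on $\mu$ is a state on $\G$, $T=T_\mu$, $b=b_\mu$, and $p$ is the orthogonal projection onto $\ker(1-b)$. The means $b_{[n]}$ converge strongly to $p$. So $\mu_{[n]}$ converges weak$^*$ to a positive functional $\omega$ with $b_\omega=p$. It satisfies $\mu*\omega=\omega*\mu=\omega*\omega=\omega$, and is therefore either $0$ or a state. The projection and the functional associated in this way with $\mu^d$ are denoted by $p_d$ and $\omega_d$. Note that $p_d\geq p$, and that $p_d$ commutes with $b$.

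Let $\pi_\mu$ be the GNS representation of $\mu$, with cyclic vector $\Omega$, and put $V=(\pi_\mu\otimes\id)(\WW)$. Then $Tx=(\rho_\Omega\otimes\id)(V^*(1\otimes x)V)$ and $b=(\rho_\Omega\otimes\id)(V^*)$. For $z\in\T$ and a unit vector $\xi\in\cH$, define
\[
q_z(\xi)=\norm{V(\Omega\otimes\xi)-\bar z\,\Omega\otimes\xi}.
\]
The formulas for $T$ and $b$ give at once
\begin{gather}
q_z(\xi)^2=2-2\re\bar z\ip{b\xi,\xi},\qquad
\max\{\norm{b\xi-z\xi},\norm{b^*\xi-\bar z\xi}\}\leq q_z(\xi),\label{q1}\\
\norm{\rho_\xi\circ T-\rho_\xi}\leq2q_z(\xi).\label{q2}
\end{gather}
In particular $V$ fixes $\Omega\otimes\zeta$ for $\zeta\in p\cH$, and so
\begin{equation}\label{GNS}
T(x)\zeta=bx\zeta,\qquad x\in\cM,\ \zeta\in p\cH.
\end{equation}

The next proposition belongs to the basic theory of idempotent states; compare \cite{SS,NSSS}. We include the argument in order to have the exact form we need.

\begin{proposition}\label{P:me}
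The operator $L_\mu$ is mean ergodic if and only if $\omega\neq0$. In that case its means converge strongly to $L_\omega$, and the following hold.
\begin{enumerate}
\item $\E:=T_\omega$ is a faithful normal conditional expectation onto $\cN:=\{x\in\cM:Tx=x\}$, and $T$ is an $\cN$-bimodule map.
\item $p$ commutes with $\cN$ and with $J$, and $\nabla^{it}\cN\nabla^{-it}=\cN$.
\item For each normal state $\rho$ on $\cM$, the state $\rho\circ\E$ is represented by a vector of $\cP_0:=\cP\cap p\cH$. The sets $\cM p\cH$ and $\cM'p\cH$ are total in $\cH$.
\item $b$ belongs to the von Neumann algebra $\cD:=\hM\cap\cN'\cap(J\cN J)'$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $L_\mu$ is mean ergodic and $\rho$ is a normal state, then $\mu_{[n]}*\rho$ converges to a state $\rho'$. Since $0\neq b_{\rho'}=b_\rho p$, we get $\omega\neq0$.

Suppose that $\omega\neq0$. The ucp map $\E$ is idempotent and preserves $\m$. It is thus faithful and, by the Schwarz inequality, a conditional expectation onto a von Neumann subalgebra. For the moment let $\cN$ denote this subalgebra. Since $p\Lambda(x)=\Lambda(\E x)$, Takesaki's theorem \cite{Tak} gives (2) and identifies $p\cH$ with the standard Hilbert space of $\cN$, whose cone is contained in $\cP_0$. By \eqref{GNS} applied to $\omega$, we have $\rho_\zeta=\rho_\zeta\circ\E$ for $\zeta\in p\cH$. This proves the first claim of (3). As $\E$ is faithful, $p\cH$ separates $\cM$. Hence $\cM'p\cH$ is total, and so is its image $\cM p\cH$ under $J$.

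If $Tx=x$, then $x\zeta=px\zeta=\E(x)\zeta$ for all $\zeta\in p\cH$, so $x=\E x$. As $T\E=\E$, the fixed points of $T$ are exactly $\cN$. They lie in the multiplicative domain of $T$, and (1) follows. By the Hahn--Banach theorem the range of $I-L_\mu$ is dense in $\ker L_\omega$. So the means of $L_\mu$ converge strongly to $L_\omega$.

Finally, let $a\in\cN$, $x\in\cM$ and $\zeta\in p\cH$. By \eqref{GNS}, $bax\zeta=aT(x)\zeta=abx\zeta$. Since $JaJ\zeta\in p\cH$, we also have $bJaJx\zeta=T(x)JaJ\zeta=JaJbx\zeta$. This gives (4).
\end{proof}

When $\omega\neq0$ the proposition also applies to $\mu^d$. We then write $\E_d=T_{\omega_d}$ and $\cN_d=\E_d(\cM)\supseteq\cN$.

\section{Uniform mean ergodicity of $L_\mu$}

We consider in turn the spectrum of $L_\mu$, the spread-out condition, and the behaviour of the powers.

\subsection{Uniform mean ergodicity and the spectrum}

An isolated point of the spectrum may be an essential singularity of the resolvent. We exclude this with a lemma of Peter--Weyl type. For algebraic quantum groups a related decomposition is due to Landstad and Van Daele \cite[Proposition 3.7]{LVD}.

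\begin{lemma}\label{L:PW}
If $\omega\neq0$, then the finite-dimensional $\cD$-invariant subspaces span a dense subspace of $\cH$.
\end{lemma}

\begin{proof}
By Proposition \ref{P:me}, $\cD$ is invariant under $\widehat\tau_t$ and under $y\mapsto JyJ$. By \eqref{TW}, $W^*(1\otimes p)=(\E\otimes\id)(W^*)$ lies in $\cN\mathbin{\bar\otimes}\hM$. It therefore commutes with $y\otimes1$ for $y\in\cD$, which means that $\Gamma(y)(1\otimes p)=y\otimes p$. Apply this to $JyJ$ and conjugate by $\mathcal J$. By \eqref{flip} we get $\Gamma(y)(p\otimes1)=p\otimes y$, or
\[
(y\otimes1)W^*(p\otimes1)=W^*(p\otimes1)(1\otimes y).
\]
Slicing the first leg gives
\[
(\rho_{p\xi,y^*\eta}\otimes\id)(W^*)=(\rho_{p\xi,\eta}\otimes\id)(W^*)\,y,\qquad\xi,\eta\in\cH .
\]
If $y\in\cD$ is entire for $\widehat\tau$, we may apply $\widehat S$. By \eqref{antipode},
\begin{equation}\label{sep}
(y\otimes1)W(p\otimes1)=(1\otimes\widehat S(y))W(p\otimes1).
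\end{equation}

For $\Xi\in W(p\cH\otimes\cH)$, define a conjugate-linear Hilbert--Schmidt operator $K_\Xi$ on $\cH$ by $\ip{K_\Xi\eta,\xi}=\ip{\Xi,\xi\otimes\eta}$. Then \eqref{sep} says that $yK_\Xi=K_\Xi y^\sharp$, where $y^\sharp=\widehat S(y)^*$. The element $y^\sharp$ is again an entire element of $\cD$, and $y^{\sharp\sharp}=y$. Hence $y$ commutes with each of the compact linear operators $k=K_\Xi K_{\Xi'}$. Entire elements are weak$^*$-dense in $\cD$, so $k$ and $k^*k$ belong to $\cD'$. The eigenspaces of $k^*k$ for nonzero eigenvalues are thus finite-dimensional and $\cD$-invariant.

A vector orthogonal to all these eigenspaces is annihilated by every product $K_\Xi K_{\Xi'}$. It remains to see that the operators $K_\Xi$ have no common kernel. If $K_\Xi\eta=0$ for all $\Xi$, then $(p\otimes1)W^*(\xi\otimes\eta)=0$ for all $\xi$. Replacing $\xi$ by $x'\xi$ with $x'\in\cM'$, we get $(px'\otimes1)W^*(\xi\otimes\eta)=0$. Since $\cM'p\cH$ is total, $W^*(\xi\otimes\eta)=0$, and so $\eta=0$.
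\end{proof}

\begin{theorem}\label{T:spec}
Let $\mu$ be a state on a locally compact quantum group. Then $L_\mu$ is uniformly mean ergodic if and only if it is mean ergodic and $1$ is isolated in $\sigma(L_\mu)$.
\end{theorem}

\begin{proof}
We have $1\in\sigma(L_\mu)$ because $T1=1$. Necessity follows from Theorem \ref{T:Dun}.

For the converse, let $R$ be the Riesz projection of $L_\mu$ at $1$, so that $R^*$ is that of $T$. Let $\cH_0$ be a finite-dimensional $b$-invariant subspace and let $\eta\in\cH$. By \eqref{TW}, the finite-dimensional space $X=\{x_{\xi,\eta}:\xi\in\cH_0\}$ is $T$-invariant. It is then invariant under the resolvent of $T$, and $R^*$ maps it onto the generalized eigenspace of $T|_X$ at $1$. A contraction has no nontrivial Jordan block at $1$, so $(T-I)R^*$ vanishes on $X$.

By Lemma \ref{L:PW}, the spaces $X$ span a weak$^*$-dense subspace of $\cM$. Hence $(L_\mu-I)R=0$. Thus $1$ is a simple pole, and Theorem \ref{T:Dun} applies.
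\end{proof}

\begin{proposition}\label{P:auto}
Let $\G$ be cocommutative, compact or discrete. Then $L_\mu$ is uniformly mean ergodic if and only if $1$ is isolated in $\sigma(L_\mu)$.
\end{proposition}

\begin{proof}
We assume that $1$ is isolated and check that $\omega\neq0$. In the cocommutative case $L_\mu=M_\phi$ and, as observed in \cite{GJR2}, the inclusion $\phi(G)\subseteq\sigma(M_\phi)$ makes $H_\phi$ open. So $\omega=\cf_{H_\phi}\neq0$. In the compact case $C_0^u(\G)$ is unital and $\omega(1)=1$.

Let $\G$ be discrete. Then $C_0^u(\G)^*=L^1(\G)$ is unital and $\sigma(L_\mu)=\sigma(\mu)$. The Woronowicz characters form a strongly continuous group of unitaries $u_t\in\cM$ with $\Delta(u_t)=u_t\otimes u_t$. The modular group of the Haar state $\widehat\m$ of $\hM$ satisfies
\[
(\id\otimes\widehat\sigma_t)(W^*)=(u_t\otimes1)W^*(u_t\otimes1);
\]
see \cite[Section 1.7]{NT}. Each $u_t$ is a character of $L^1(\G)$. So $t\mapsto\mu(u_t)$ is a path in $\sigma(\mu)$ through $1$, and it must be constant. It follows that $\mu(u_t\,\cdot\,u_t)=\mu$. Thus $b$ lies in the centralizer of $\widehat\m$, on which $\widehat\m$ is a faithful trace.

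Since $\nu\mapsto b_\nu$ is injective, the Riesz idempotent of $b$ at $1$ is nonzero. Its range projection $f$ is in the centralizer, and $bf=fbf$ has spectrum $\{1\}$ on $f\cH$. In a von Neumann algebra with a faithful normal tracial state, the trace of an element is the barycentre of a probability measure on its spectrum \cite{Bro}. Hence $\widehat\m(bf)=\widehat\m(f)$. This gives $\widehat\m((bf-f)^*(bf-f))\leq0$, so $bf=f$ and $p\neq0$.
\end{proof}

\subsection{Uniform mean ergodicity and spread-out states}

In this subsection and the next, $L_\mu$ is assumed to be mean ergodic. We write $\co(\mu)$ for the convex hull of $\{\mu^k:k\geq1\}$.

\begin{definition}
Let $(\pi_\omega,\cH_\omega,\Omega_\omega)$ be the GNS triple of $\omega$. We denote by $L^1(\omega)$ the norm closure in $C_0^u(\G)^*$ of the set of functionals $\ip{\pi_\omega(\cdot)\Omega_\omega,\eta}$, $\eta\in\cH_\omega$.
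\begin{itemize}
\item The state $\mu$ is \emph{spread-out} if $\norm{L_\mu^k-L_\nu}<1$ for some $k\geq1$ and some $\nu\in L^1(\omega)$.
\item It satisfies the \emph{Doeblin condition} if there are $\kappa\in\co(\mu)$ and $0<\delta<1$ such that
\begin{equation}\label{D}
T_\kappa x\leq\E x+(1-\delta)1\qquad\text{for all }x\in\cM\text{ with }0\leq x\leq1.
\end{equation}
\end{itemize}
\end{definition}

We shall see in Section \ref{S:Fourier} that the first notion reduces to \eqref{old} for Fourier algebras. The second is Doeblin's classical condition for Markov chains, with a conditional expectation in place of the reference measure. We first derive it from the weakened spread-out inequality.

\begin{lemma}\label{L:D}
If $\norm{L_\kappa-L_\nu}<1+|\nu(1)|$ for some $\kappa\in\co(\mu)$ and $\nu\in L^1(\omega)$, then $\mu$ satisfies the Doeblin condition.
\end{lemma}

\begin{proof}
We may assume that $\nu=\ip{\pi_\omega(\cdot)\Omega_\omega,\eta}$ and that $\norm{T_\kappa-T_\nu}\leq1+|\nu(1)|-2\gamma$, with $0<\gamma<1$. Put $C=1+\norm\eta$. Let $0\leq x\leq1$, let $\rho$ be a normal state, and set $s=\rho(T_\kappa x)$ and $t=\rho(\E x)$. The Cauchy--Schwarz inequality gives
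\[
|\rho(T_\nu x)|\leq\norm\eta\,\rho(\E(x^2))^{1/2}\leq Ct^{1/2}.
\]
Choose $w\in\T$ with $w\nu(1)=-|\nu(1)|$. The element $y=x+w(1-x)=w+(1-w)x$ is a contraction, and
\[
\re\rho(T_\kappa y-T_\nu y)\geq2s-1+|\nu(1)|-2Ct^{1/2}.
\]
Hence $s\leq1-\gamma+Ct^{1/2}$. If $t\leq(\gamma/2C)^2$, then $s\leq1-\gamma/2$. Otherwise $s-t\leq1-(\gamma/2C)^2$. So \eqref{D} holds with $\delta=(\gamma/2C)^2$.
\end{proof}

The Doeblin condition will be used through the next two lemmas. The device of turning almost fixed points into fixed points of a larger algebra is familiar from the uniform ergodic theorems of Lotz \cite{Lot} and Groh \cite{Gro}.

\begin{lemma}\label{L:overlap}
Assume \eqref{D}. There is $\varepsilon_0>0$ with the following property. If $z\in\T$, $\xi$ is a unit vector with $q_z(\xi)\leq\varepsilon_0$, and $\zeta\in\cP_0$ represents $\rho_\xi\circ\E$, then $\ip{JyJ\xi,\zeta}\geq\delta/2$ for some contraction $y\in\cM$.
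\end{lemma}

\begin{proof}
The hermitian functional $\rho_\xi\circ(T_\kappa-\E)$ vanishes at $1$, so by \eqref{D} its norm is at most $2-2\delta$. Let $k$ be the largest exponent occurring in $\kappa$ and put $\varepsilon_0=\delta/(2k)$. By \eqref{q2}, $\norm{\rho_\xi\circ T_\kappa-\rho_\xi}\leq\delta$. Thus $\norm{\rho_\xi-\rho_\zeta}\leq2-\delta$, and \eqref{PS} applies.
\end{proof}

\begin{lemma}\label{L:index}
Assume \eqref{D}. There is $B\geq1$ with the following property. For every $m$ there is $n$ such that, for all contractions $x_1,\dots,x_m\in\cM$, the elements $y_j=T_{[n]}x_j$ satisfy
\[
[y_i^*y_j]_{i,j}\leq B\,[\E(y_i^*y_j)]_{i,j}+1\qquad\text{in }M_m(\cM).
\]
\end{lemma}

\begin{proof}
Let $\mathcal A=\ell^\infty(\cM)/c_0(\cM)$. The maps $T$ and $\E$ induce normal ucp maps on $\mathcal A^{**}$, for which we keep the same names. Here again $\E$ is a conditional expectation and $T\E=\E T=\E$. Positive contractions of $\mathcal A$ lift to sequences of positive contractions, so \eqref{D} holds in $\mathcal A$. By Kaplansky's density theorem it holds in $\mathcal A^{**}$.

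Let $\Phi$ be a point-weak$^*$ cluster point of $(T_{[n]})_n$ on $\mathcal A^{**}$. It is an idempotent ucp map onto $\mathcal F=\{x\in\mathcal A^{**}:Tx=x\}$, and $\E\Phi=\E$. Give $\mathcal F$ the product of Theorem \ref{T:CE}. Then $\E(\mathcal A^{**})$ is a $C^*$-subalgebra of $\mathcal F$, and $\E|_{\mathcal F}$ is a conditional expectation onto it.

If $x\in\mathcal F$ is positive and has norm one, then $x=T_\kappa x\leq\E x+1-\delta$, so $\norm{\E x}\geq\delta$. By Theorem \ref{T:FK}, $B\,\E-\id$ is completely positive on $\mathcal F$ for some $B$. Together with the Schwarz inequality, this gives, for all $m$ and all $y_1,\dots,y_m\in\mathcal F$,
\begin{equation}\label{PP}
[y_i^*y_j]\leq[\Phi(y_i^*y_j)]\leq B\,[\E\Phi(y_i^*y_j)]=B\,[\E(y_i^*y_j)].
\end{equation}

Suppose that the conclusion fails for this $B$ and some $m$. For every $n$ choose contractions $x_1^{(n)},\dots,x_m^{(n)}$ that violate it. The sequences $(T_{[n]}x_j^{(n)})_n$ define elements $y_j\in\mathcal A\cap\mathcal F$. The positive part of $[y_i^*y_j]-B[\E(y_i^*y_j)]$ then has norm at least $1$, contrary to \eqref{PP}.
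\end{proof}

The map $T$ need not commute with the modular group. For this reason we work on $\cH$ with the operators
\[
c=\tfrac12(b+JbJ),\qquad h=1-\tfrac12(c+c^*),
\]
rather than with $b$ alone. Both belong to $\cD$ and commute with $J$ and with every $p_d$. By \eqref{q1}, for a unit vector $\xi$,
\begin{equation}\label{qc}
q_z(\xi)^2+q_{\bar z}(J\xi)^2=4\bigl(1-\re\bar z\ip{c\xi,\xi}\bigr).
\end{equation}
In particular $h\geq0$ and $\ker h=p\cH$. We set $Q_z(\xi)=q_z(\xi)+q_{\bar z}(J\xi)$. Unimodular spectral values of a contraction are approximate eigenvalues. So $z\in\T$ is in the spectrum of the restriction of $c$ to a reducing subspace if and only if that subspace contains unit vectors $\xi_i$ with $Q_z(\xi_i)\to0$.

\begin{lemma}\label{L:gap}
If \eqref{D} holds, then $h\geq\gamma(1-p)$ for some $\gamma>0$.
\end{lemma}

\begin{proof}
We first recall why $fe\neq0$ for nonzero projections $f\in\cM$ and $e\in\hM$. Suppose that $fe=0$, and put $f'=\widehat Jf\widehat J\in\cM$ and $e'=\widehat Je\widehat J\in\hM'$. Then $\Delta(f')(1\otimes e')=W^*(1\otimes f'e')W=0$. So $(\id\otimes\rho_\xi)\Delta(f')=0$ for a unit vector $\xi\in e'\cH$. Applying the right Haar weight gives $f'=0$, a contradiction. In particular, every nonzero projection of $\cD$ has central support $1$ in $\cN'$.

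Now suppose that the lemma is false, so that $0$ is an accumulation point of $\sigma(h)$. Fix $m$, take $n$ from Lemma \ref{L:index}, and let $\varepsilon=\min\{\varepsilon_0,\delta/(4n)\}$. Choose mutually orthogonal nonzero spectral projections $e_1,\dots,e_m$ of $h$ with $\norm{he_j}\leq\varepsilon^2/4$. They lie in $\cD$ and commute with $J$. By \eqref{qc}, $q_1\leq\varepsilon$ on the unit vectors of $e_j\cH$.

The $e_j$ have central support $1$ in $\cN'$. By comparison of projections and induction on $m$, they have nonzero subprojections that are mutually equivalent in $\cN'$. Hence there are unit vectors $\xi_j\in e_j\cH$ which all induce the same state on $\cN$. A single $\zeta\in\cP_0$ then represents all the states $\rho_{\xi_j}\circ\E$.

Put $\eta_j=J\xi_j\in e_j\cH$. Since $J\zeta=\zeta$, Lemma \ref{L:overlap} provides contractions $x_j\in\cM$ with $\ip{x_j\eta_j,\zeta}\geq\delta/2$. Let $y_j=T_{[n]}x_j$. By \eqref{GNS} and \eqref{q1},
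\[
\re\ip{y_j\eta_j,\zeta}=\re\ip{b_{[n]}^*\eta_j,x_j^*\zeta}\geq\delta/2-n\varepsilon\geq\delta/4.
\]
On the other hand, $\ip{a\eta_j,\eta_i}=0$ for $a\in\cN$ and $i\neq j$. Lemma \ref{L:index} now gives
\[
\Bigl(\frac{m\delta}4\Bigr)^2\leq\Bigl\lVert\sum_jy_j\eta_j\Bigr\rVert^2
\leq B\sum_{i,j}\ip{\E(y_i^*y_j)\eta_j,\eta_i}+m\leq(B+1)m .
\]
This is impossible for large $m$.
\end{proof}

The comultiplication of $\hM$ lets us pass from the gap at $1$ to the rest of the circle.

\begin{lemma}\label{L:periph}
Suppose that $h\geq\gamma(1-p)$ with $\gamma>0$. Then $\sigma(c)\cap\T$ is the group of $d$-th roots of unity for some $d$, and the restriction of $c$ to $(1-p_d)\cH$ has no spectrum on $\T$.
\end{lemma}

\begin{proof}
Let $\xi,\eta$ be unit vectors and $z,w\in\T$. We have $\Gamma(b)=(\rho_\Omega\otimes\id\otimes\id)(V_{13}^*V_{12}^*)$, and therefore
\[
\norm{(\Gamma(b)-zw)(\xi\otimes\eta)}\leq q_z(\xi)+q_w(\eta).
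\]
Apply this also to $J\eta\otimes J\xi$, with $\bar w$ and $\bar z$. By \eqref{flip} we obtain
\begin{equation}\label{tensor}
\norm{(\Gamma(c)-zw)(\xi\otimes\eta)}\leq\tfrac12\bigl(Q_z(\xi)+Q_w(\eta)\bigr).
\end{equation}
As $\sigma(\Gamma(c))=\sigma(c)$, the closed set $\sigma(c)\cap\T$ is stable under products. It contains $1$, so it is a subgroup of $\T$. Its other points come from the restriction of $c$ to $(1-p)\cH$ and have real part at most $1-\gamma$. The subgroup is therefore finite. Let $d$ be its order.

Let $F=\Gamma(p)$. If $F\Xi=\Xi$, then $\Gamma(b)\Xi=\Xi$, and so the unitary $V_{12}V_{13}$ fixes $\Omega\otimes\Xi$. Pairing the identity $V_{12}^*(\Omega\otimes\Xi)=V_{13}(\Omega\otimes\Xi)$ with $\Omega$ gives $(b\otimes1)\Xi=(1\otimes b^*)\Xi$. Taking adjoints,
\begin{equation}\label{Fb}
F(b^*\otimes1)=F(1\otimes b).
\end{equation}

Suppose that $Q_z(\xi_i)\to0$ for some unit vectors $\xi_i\in(1-p_d)\cH$ and some $z\in\T$. Then $z^d=1$. By \eqref{Fb} and \eqref{q1}, for every $\eta\in\cH$,
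\[
F\bigl(\xi_i\otimes(b-\bar z)\eta\bigr)=F\bigl((b^*-\bar z)\xi_i\otimes\eta\bigr)\longrightarrow0.
\]
Since $b$ is a contraction, the closure of the range of $b-\bar z$ is $\ker(b-\bar z)^\perp$, and this contains $(1-p_d)\cH$. Hence $\lim_iF(\xi_i\otimes J\xi_j)=0$ for each fixed $j$.

But $\Gamma(h)\geq\gamma(1-F)$ and $Q_{\bar z}(J\xi_j)=Q_z(\xi_j)$, so \eqref{tensor} yields
\[
\gamma\norm{(1-F)(\xi_i\otimes J\xi_j)}^2\leq\tfrac12\bigl(Q_z(\xi_i)+Q_z(\xi_j)\bigr).
\]
Letting first $i\to\infty$ and then $j\to\infty$, we get $\gamma\leq0$, a contradiction.
\end{proof}

It remains to turn approximate eigenvectors of $T$ into approximate eigenvectors of $c$. We use the symmetric (KMS) embedding of $\cM$ into $\cH$. For the Haar weight, this embedding was applied to convolution operators by Skalski and Viselter \cite{SV}. Here it is taken with respect to an invariant functional that depends on the approximate eigenvector.

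\begin{lemma}\label{L:KMS}
Let $\zeta\in\cP_0$, $x\in\cM$ and $z\in\T$, and suppose that $a=\ip{xJxJ\zeta,\zeta}>0$. There is a unit vector $\xi$ with
\[
1-\re\bar z\ip{c\xi,\xi}\leq a^{-1/2}\norm\zeta\,\norm{Tx-zx},
\]
and such that $p_d\xi=0$ for every $d$ with $\E_dx=0$.
\end{lemma}

\begin{proof}
Since $\rho_\zeta=\rho_\zeta\circ\E$ and $\E$ is faithful, the support $s$ of $\rho_\zeta$ lies in $\cN$. The vector $\zeta$ is cyclic and separating for $s\cM s$ on $\cH_\zeta=sJsJ\cH$, and its modular conjugation is the restriction of $J$ \cite[Lemmas 2.6 and 2.9]{Haa}. Let $\nabla_\zeta$ be its modular operator, so that $\nabla_\zeta^{1/2}sy\zeta=Jsy^*\zeta$ for $y\in\cM$. Put $\iota(y)=\nabla_\zeta^{1/4}sy\zeta$. Then
\begin{equation}\label{iota}
\norm{\iota(y)}^2=\ip{sy\zeta,Jsy^*\zeta}=\ip{yJyJ\zeta,\zeta}\leq\norm y^2\norm\zeta^2.
\end{equation}

The subspace $\cH_\zeta$ reduces $\cD$. For $y\in s\cM s$ we have $Ty\in s\cM s$ and, by \eqref{GNS},
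\[
\nabla_\zeta^{1/2}by\zeta=JT(y^*)\zeta=JbJ\,\nabla_\zeta^{1/2}y\zeta .
\]
As $s\cM s\zeta$ is a core for $\nabla_\zeta^{1/2}$, it follows that
\begin{equation}\label{intertw}
JbJ\,\nabla_\zeta^{1/2}\subseteq\nabla_\zeta^{1/2}\,b\qquad\text{on }\cH_\zeta.
\end{equation}
The same argument applies to $\E_d$ and $p_d=Jp_dJ$. It shows that $p_d$ commutes with $\nabla_\zeta$.

Let $\alpha,\beta$ lie in bounded spectral subspaces of $\log\nabla_\zeta$. The function
\[
g(w)=\ip{b\nabla_\zeta^{w}\alpha,\nabla_\zeta^{1/4-\bar w}\beta}
\]
is entire and bounded on vertical strips. Using \eqref{intertw} for the second equality,
\begin{align*}
g(\tfrac14+it)&=\ip{b\,\nabla_\zeta^{it}\nabla_\zeta^{1/4}\alpha,\nabla_\zeta^{it}\beta},\\
g(-\tfrac14+it)&=\ip{JbJ\,\nabla_\zeta^{it}\nabla_\zeta^{1/4}\alpha,\nabla_\zeta^{it}\beta}.
\end{align*}
The Poisson formula for $g(0)$ in the strip $|\re w|\leq1/4$ then reads
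\[
\ip{b\alpha,\nabla_\zeta^{1/4}\beta}=\ip{\tilde c\,\nabla_\zeta^{1/4}\alpha,\beta},
\qquad\text{where }\tilde c=\int_\R\nabla_\zeta^{-it}c\,\nabla_\zeta^{it}\,\frac{2\,dt}{\cosh2\pi t}.
\]
By spectral truncation this extends to all $\alpha$ in the domain of $\nabla_\zeta^{1/4}$. With $\alpha=sx\zeta$ we obtain $\tilde c\,\iota(x)=\iota(Tx)$.

By \eqref{iota}, $\xi_0=a^{-1/2}\iota(x)$ is a unit vector and
\[
1-\re\bar z\ip{\tilde c\,\xi_0,\xi_0}\leq\norm{\tilde c\,\xi_0-z\xi_0}\leq a^{-1/2}\norm\zeta\,\norm{Tx-zx}.
\]
The measure in the definition of $\tilde c$ is a probability measure. So the required inequality holds for $\xi=\nabla_\zeta^{it}\xi_0$ with a suitable $t$. If $\E_dx=0$, then $p_dsx\zeta=s\E_d(x)\zeta=0$, and hence $p_d\xi=0$.
\end{proof}

\begin{lemma}\label{L:transfer}
Assume \eqref{D}, and let $d\geq1$. Every unimodular spectral value of the restriction of $T$ to $\ker\E_d$ is a spectral value of the restriction of $c$ to $(1-p_d)\cH$.
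\end{lemma}

\begin{proof}
Let $z$ be such a value. There are $x_i\in\ker\E_d$ with $\norm{x_i}=1$ and $\norm{Tx_i-zx_i}\to0$. For each $k$ we have $T^k(x_i^*x_i)\geq T^k(x_i)^*T^k(x_i)$, and the right-hand side differs from $x_i^*x_i$ by $o(1)$ in norm. So $\norm{T_\kappa(x_i^*x_i)}\to1$, and \eqref{D} gives $\liminf_i\norm{\E(x_i^*x_i)}\geq\delta$. For large $i$ we can thus choose unit vectors $\zeta_i'\in\cP_0$ with $\norm{x_i\zeta_i'}^2\geq\delta/2$.

Put $\eta_i=x_i\zeta_i'/\norm{x_i\zeta_i'}$. By \eqref{GNS} and \eqref{q1}, $q_z(\eta_i)\to0$. For large $i$, Lemma \ref{L:overlap} gives unit vectors $\zeta_i''\in\cP_0$ and contractions $y_i\in\cM$ with
\[
\ip{x_iJy_iJ\zeta_i',\zeta_i''}\geq(\delta/2)^{3/2}.
\]
The sesquilinear form $(x,y)\mapsto\ip{xJyJ\zeta_i',\zeta_i''}$ is positive, because $\cP$ is self-dual and invariant under $xJxJ$. By the Cauchy--Schwarz inequality, $\ip{x_iJx_iJ\zeta_i',\zeta_i''}\geq(\delta/2)^3$.

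Let $\zeta_i=\zeta_i'+\zeta_i''\in\cP_0$. The four terms in the expansion of $\ip{x_iJx_iJ\zeta_i,\zeta_i}$ are nonnegative, so this number is at least $(\delta/2)^3$. Also $\norm{\zeta_i}\leq2$. Lemma \ref{L:KMS} and \eqref{qc} now give unit vectors $\xi_i\in(1-p_d)\cH$ with $Q_z(\xi_i)\to0$.
\end{proof}

We are ready for the main result.

\begin{theorem}\label{T:main}
Let $\mu$ be a state on a locally compact quantum group, and suppose that $L_\mu$ is mean ergodic, with limit $L_\omega$. The following assertions are equivalent.
\begin{enumerate}
\item $L_\mu$ is uniformly mean ergodic.
\item $1$ is isolated in $\sigma(L_\mu)$.
\item $\mu$ is spread-out.
\item $\norm{L_\mu^k-L_\omega}<2$ for some $k\geq1$.
\item $\norm{L_\kappa-L_\nu}<1+|\nu(1)|$ for some $\kappa\in\co(\mu)$ and some $\nu\in L^1(\omega)$.
\item $\mu$ satisfies the Doeblin condition.
\item There are $d\geq1$, $C>0$ and $0<r<1$ with $\norm{L_\mu^{dn}-L_{\omega_d}}\leq Cr^n$ for all $n\geq1$.
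\end{enumerate}
\end{theorem}

\begin{proof}
Assertions (1) and (2) are equivalent by Theorem \ref{T:spec}. Since $\omega\in L^1(\omega)$ and $\omega(1)=1$, each of (1), (3) and (4) implies (5). By Lemma \ref{L:D}, (5) implies (6).

Assume (6). By Lemma \ref{L:gap} we may apply Lemma \ref{L:periph}; let $d$ be the integer it provides. By Lemma \ref{L:transfer}, the restriction of $T$ to $\ker\E_d$ has no spectrum on $\T$. Its powers therefore tend to $0$ exponentially. Since $T^{dn}-\E_d=T^{dn}(I-\E_d)$, we obtain (7).

Assume (7). Then $\norm{T^n(I-\E_d)}\to0$ and $T^d\E_d=\E_d$, which gives (1). The identity $p=\frac1d\sum_{j=1}^db^jp_d$ gives
\begin{equation}\label{average}
\omega=\frac1d\sum_{j=1}^d\mu^j*\omega_d,\qquad \E=\frac1d\sum_{j=1}^dT^j\E_d .
\end{equation}
The terms with $j=d$ are $\omega_d/d$ and $\E_d/d$. Hence
\begin{equation}\label{upper}
\norm{\E_d-\E}\leq2-2/d,
\end{equation}
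and (4) follows. Also $\omega_d\leq d\,\omega$, so that $|\omega_d(a)|^2\leq d\,\omega(a^*a)$ for $a\in C_0^u(\G)$. By the Riesz representation theorem $\omega_d\in L^1(\omega)$, and (3) follows.
\end{proof}

The inequalities in (4) and (5) cannot be relaxed. Indeed, $\norm{L_\kappa-L_\nu}\leq1+\nu(1)$ for every state $\kappa$ and every positive $\nu$. The choice $\kappa=\mu_{[n]}$, $\nu=\omega$ in (5) gives a zero-two law for the means.

\begin{corollary}\label{C:02}
If $L_\mu$ is mean ergodic, then either $\norm{(L_\mu)_{[n]}-L_\omega}\to0$, or $\norm{(L_\mu)_{[n]}-L_\omega}=2$ for every $n$.
\end{corollary}

These conclusions depend on $T$ being a convolution operator.

\begin{example}
For trace-preserving normal ucp maps $T$ on finite von Neumann algebras, with $\E$ the expectation onto the fixed points, the implications from \textup{(4)} to \textup{(1)} and from \textup{(1)} to \textup{(7)} both fail.
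\end{example}

\begin{proof}
On $\ell^\infty(\N\times\{0,1\})$, let $T$ exchange $(j,0)$ and $(j,1)$ with probability $1/(j+2)$, and stay put otherwise. Then $\E$ averages over each pair, and $T^n-\E$ acts on the $j$-th pair as $(1-\frac2{j+2})^n(I-\E)$. Hence $\norm{T^n-\E}=\norm{T_{[n]}-\E}=1$ for all $n$.

For the second implication, let $T$ be conjugation by $\operatorname{diag}(1,z)$ on $M_2(\C)$, where $z\in\T$ is not a root of unity. It is uniformly mean ergodic, but no sequence $(T^{dn})_n$ converges.
\end{proof}

\subsection{Uniform mean ergodicity and the powers of $L_\mu$}

The sequence $\norm{L_\mu^n-L_\omega}$ is nonincreasing, since $L_\mu L_\omega=L_\omega$. We now compute its limit.

\begin{definition}
The \emph{period} $d(\mu)$ is the number, possibly infinite, of distinct eigenvalues of $b_\mu$ that lie on $\T$.
\end{definition}

\begin{theorem}\label{T:limit}
Suppose that $L_\mu$ is mean ergodic. If it is uniformly mean ergodic, then $d(\mu)$ is finite, $\sigma(L_\mu)\cap\T$ is the group of $d(\mu)$-th roots of unity, assertion \textup{(7)} of Theorem \ref{T:main} holds with $d=d(\mu)$, and
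\[
\lim_n\norm{L_\mu^n-L_\omega}=2-\frac2{d(\mu)}.
\]
Otherwise $\norm{L_\mu^n-L_\omega}=2$ for every $n$.
\end{theorem}

\begin{proof}
The last claim is contained in Theorem \ref{T:main}. Assume uniform mean ergodicity, and let $d$ be the integer of Lemma \ref{L:periph}, for which we proved (7).

By \eqref{TW}, every eigenvalue of $b$ is an eigenvalue of $T$. By (7), every point of $\sigma(T)\cap\T$ is a $d$-th root of unity. Conversely, by Lemma \ref{L:periph}, a $d$-th root of unity is in the spectrum of $c|_{p_d\cH}$. It is then an approximate eigenvalue of $b|_{p_d\cH}$, and hence an eigenvalue, because $b^d=1$ on $p_d\cH$. This identifies $\sigma(L_\mu)\cap\T$ and shows that $d=d(\mu)$.

By (7), the limit equals $\norm{\E_d-\E}$. In view of \eqref{upper}, it suffices to show that $\id-\E$ has norm at least $2-2/d$ on $\cN_d$. We may assume $d\geq2$. The map $\theta=T|_{\cN_d}$ is ucp and $\theta^d=\id$, so it is an automorphism. By \eqref{average}, $\E=\frac1d\sum_{j=1}^d\theta^j$ on $\cN_d$.

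Let $z=\exp(2\pi i/d)$ and take $\xi\neq0$ with $b\xi=z\xi$. The elements $x_{\xi,\eta}$, $\eta\in\cH$, satisfy $Tx_{\xi,\eta}=zx_{\xi,\eta}$, and they have no common kernel because $W$ is unitary. So we can choose $x_1,\dots,x_{d-1}$ among them with $x=x_{d-1}\cdots x_1\neq0$. Then $x^*x\in\cN$. Take a pure state $\psi$ of the $C^*$-algebra $\cN$ with $\psi(x^*x)>0$.

Let $(\pi,\mathcal K,\Omega_\psi)$ be the GNS triple of $\psi\circ\E$ on $\cN_d$, and define a unitary $U$ by $U\pi(y)\Omega_\psi=\pi(\theta y)\Omega_\psi$. The spaces $\mathcal K_j=\ker(U-z^j)$, $j\in\Z/d\Z$, are nonzero, since they contain the vectors $\pi(x_j\cdots x_1)\Omega_\psi$. Moreover $\pi(\cN)$ acts irreducibly on $\mathcal K_0=\overline{\pi(\cN)\Omega_\psi}$.

The commutant $\mathcal C=\pi(\cN_d)'$ is the sum of the spaces
\[
\mathcal C_j=\{w\in\mathcal C:UwU^*=z^jw\}.
\]
An element of $\mathcal C_0$ is scalar on $\mathcal K_0$, and hence scalar, because $\Omega_\psi$ is cyclic. So each nonzero $\mathcal C_j$ is spanned by a unitary, and the corresponding indices form a subgroup of $\Z/d\Z$. Consequently $\mathcal C$ is generated by one unitary $w\in\mathcal C_l$, where $l$ divides $d$. After scaling we may assume that $w^{d/l}=1$.

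We can therefore choose unit vectors $v_j\in\mathcal K_j$, $j\in\Z/d\Z$, with $wv_j=v_{j+l}$. The unit vector $v=d^{-1/2}\sum_jv_j$ is fixed by $w$, so the projection $f$ onto $\C v$ belongs to $\pi(\cN_d)''$. The vectors $U^jv$, $1\leq j\leq d$, are orthonormal. For the contraction $y=2f-1$ we get
\[
\Bigl\langle\Bigl(y-\frac1d\sum_{j=1}^dU^jyU^{-j}\Bigr)v,v\Bigr\rangle=2-\frac2d .
\]
Kaplansky's density theorem gives the required lower bound.
\end{proof}

\begin{corollary}\label{C:powers}
Let $\mu$ be any state on a locally compact quantum group. The powers of $L_\mu$ converge in norm if and only if $L_\mu$ is uniformly mean ergodic and $d(\mu)=1$.
\end{corollary}

\begin{proof}
If the powers converge in norm, then the means converge in norm to the same limit, which must be $L_\omega$. Both implications now follow from Theorem \ref{T:limit}.
\end{proof}

\section{Returning to the Fourier algebra}\label{S:Fourier}

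Let $G$ be a locally compact group and let $\G$ be its dual. Then $\cM=\VN(G)$, $L^1(\G)=A(G)$ and $C_0^u(\G)^*=B(G)$. A state is a continuous positive definite function $\phi$ with $\phi(e)=1$. We have $L_\phi=M_\phi$, and $b_\phi$ is multiplication by $\phi$ on $L^2(G)$. A closed subgroup that is not locally null is open, so $\omega\neq0$ exactly when $H_\phi$ is open. In that case $\omega=\cf_{H_\phi}$.

Suppose that $H=H_\phi$ is open. Then $\pi_\omega$ is the quasi-regular representation on $\ell^2(G/H)$, and $\ip{\pi_\omega(\cdot)\delta_H,\delta_{gH}}=\cf_{gH}$. So $L^1(\omega)=A(G/H)$, and our spread-out condition is \eqref{old}. The restriction of $\phi$ to $E_\phi$ is a character with kernel $H$, and its values are the unimodular eigenvalues of $b_\phi$. Hence the period is $[E_\phi:H]$. When this is a finite number $d$, we have $\omega_d=\cf_{E_\phi}$.

With these identifications, the characterizations of \cite{GJR2} recalled in the Introduction are special cases of Proposition \ref{P:auto}, Theorem \ref{T:main} and Corollary \ref{C:powers}. Theorems \ref{T:main} and \ref{T:limit} also give the following sharper form.

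\begin{theorem}\label{T:Fourier}
Let $G$ be a locally compact group and let $\phi$ be a continuous positive definite function with $\phi(e)=1$ and $H_\phi$ open. Exactly one of the following holds.
\begin{enumerate}
\item The operator $M_\phi$ is uniformly mean ergodic. The index $d=[E_\phi:H_\phi]$ is finite, $\phi^{dn}$ converges to $\cf_{E_\phi}$ exponentially fast in the multiplier norm, and $\norm{M_\phi^n-M_{\cf_{H_\phi}}}$ decreases to $2-2/d$.
\item For every convex combination $\psi$ of positive powers of $\phi$ and every $v\in A(G/H_\phi)$,
\[
\norm{M_\psi-M_v}\geq1+|v(e)|,
\]
with equality if $v$ is positive definite. In particular, all the powers and all the means of $M_\phi$ are at distance $2$ from $M_{\cf_{H_\phi}}$.
\end{enumerate}
\end{theorem}

Every value allowed by the theorem occurs. A character of $\Z$ of order $d$ gives the limit $2-2/d$, and a character of infinite order gives $2$.

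\begin{remark}
In \cite{GJR2}, the passage from uniform mean ergodicity to \eqref{old} goes through Lemma 3.9 of that paper. The proof of that lemma uses the estimate $\norm{M_{X\cdot\psi}}\leq\norm X\,\norm{M_\psi}$, where $\psi\in B(G)$, $X$ runs through a subspace of $C^*(G)^{**}$ containing $L^1(G)$, and the dot is the Arens module action. Taking $X\in L^1(G)$ and evaluating at $e$, the estimate gives $\norm\psi_{B(G)}\leq\norm{M_\psi}$ for all $\psi$. This holds only when $G$ is amenable. The argument given here does not use that lemma, and it confirms \cite[Theorem 3.11]{GJR2} for every $G$.
\end{remark}

\begin{remark}
If instead $\cM=L^\infty(G)$, then $\omega\neq0$ exactly when the support of $\mu$ generates a compact subgroup $K$. In that case $\omega$ is the Haar measure of $K$ and $L^1(\omega)=L^1(K)$. The equivalence of (1) and (3) in Theorem \ref{T:main} is then the criterion of \cite{GJR1}: some convolution power of $\mu$ is not singular with respect to the Haar measure of $K$.
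\end{remark}

\end{document}
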